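\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\U}{\mathbb U}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\lc}{\operatorname{lc}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title[Skew fields of foliations]{Skew fields of differential operators along foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\F$ and $\G$ be algebraic foliations in characteristic zero, and let
$D(\F)$ and $D(\G)$ be the quotient skew fields of their rings of leafwise
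differential operators. If $\F$ is not uniruled, then $D(\F)$ and $D(\G)$ are
isomorphic if and only if $\F$ and $\G$ are birationally equivalent. For
arbitrary foliations, every isomorphism of the skew fields identifies the
purely transcendental parts, up to an inner automorphism.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the isomorphism problem for skew fields of differential
operators along algebraic foliations. Birationally equivalent foliations
plainly have isomorphic skew fields. We prove the converse, in every dimension
and every rank, for foliations that are not swept out by rational curves. We
also prove it for all foliations of algebraic rank at most one
(Theorem~\ref{birational}). With no hypothesis on the foliation, we show that
the skew field determines its purely transcendental part. More precisely, after
an inner automorphism every isomorphism restricts to a birational equivalence
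of these parts (Theorem~\ref{general}). This rests on a rigidity property of
commutative subfields. For a purely transcendental foliation it says that the
function field is, up to conjugacy, the only maximal subfield of largest
transcendence degree, and it allows us to list all isomorphisms
(Theorem~\ref{pure}).

A foliation $\F$ on a variety $X$ is a space of rational vector fields that is
closed under brackets and under multiplication by rational functions. Together
with the functions it generates an Ore domain, whose quotient ring is $D(\F)$.
The study of these skew fields begins with Gelfand and Kirillov \cite{GK}. The
tangent foliation of affine space gives their Weyl skew fields, and linear
vector fields on the plane give their examples attached to non-algebraic Lie
algebras. Linear foliations on commutative algebraic groups underlie
McConnell's structure theory for solvable Lie algebras \cite{McC}. The
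three-dimensional examples were taken up again by Alev, Dumas and
Lecoutre \cite{ADL}.

It is hard to tell such skew fields apart, because an isomorphism need not
respect the function field or the order of an operator. The Fourier transform
respects neither. For curves, the skew fields appear in Artin's conjectural
list of noncommutative surfaces \cite{Art}, where valuations are used to study
them. Bell, Ingalls and Ramkumar \cite{BIR} proved that the genus cannot
decrease under an embedding. In higher dimensions, Premet \cite{Pre} and
Tikaradze \cite{Tik} extract birational information in large positive
characteristic from an isomorphism with a Weyl skew field. Resco \cite{Res} and
Bavula \cite{Bav} bound the transcendence degree of commutative subfields.

To our knowledge, the results below are the first to recover a foliation of
arbitrary rank from its skew field. The proofs stay in characteristic zero.
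They adapt Resco's homological bound, the use of maximal annihilators as in
Roseblade \cite{Ros}, and Makar-Limanov's passage from a locally nilpotent
derivation to its leading part \cite{ML}. The step from a finite bimodule to a
conjugacy is an algebraic counterpart of Popa's intertwining technique
\cite{Pop}. One case is not decided here. For a uniruled foliation of algebraic
rank at least two, we recover the transcendental part and the skew field of
differential operators on the generic algebraic fibre, but not the fibre itself.

\section{Preliminaries}

Throughout, $k$ is a field of characteristic zero. All rings are $k$-algebras,
and all homomorphisms and derivations are $k$-linear. Subfields are
commutative. A \emph{function field} is a finitely generated extension $K$ of
$k$, and $\dim K$ is its transcendence degree.

\begin{defn}
A \emph{foliation} on a function field $K$ is a $K$-subspace $\F$ of $\Der K$
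that is closed under brackets. Its dimension $r$ is the \emph{rank}. A
\emph{birational equivalence} from a foliation $\G$ on $L$ to $\F$ is an
isomorphism $L\to K$ that carries $\G$ onto $\F$.
\end{defn}

We call $x_1,\dots,x_r\in K$ \emph{coordinates} for $\F$ if
$\eta\mapsto(\eta(x_i))_i$ is a bijection $\F\to K^r$. Coordinates can be chosen
in any subfield over which $K$ is algebraic. They determine a basis
$\partial_1,\dots,\partial_r$ of $\F$ with $\partial_i(x_l)=\delta_{il}$. These
derivations commute, since their brackets lie in $\F$ and kill the coordinates.

Let $R(\F)$ be the subring of $\operatorname{End}_kK$ generated by $K$ and $\F$.
We write $t_i$ for $\partial_i$ when it is viewed as an element of this ring.
Taking commutators with the $x_l$ shows that the monomials $t^\alpha$ form a
$K$-basis. So $R(\F)=K[t_1,\dots,t_r]$ is an iterated Ore extension, with
\[
 [t_i,b]=\partial_i(b)\quad(b\in K),\qquad [t_i,t_l]=0 .
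\]
It is a noetherian domain, and $D(\F)$ denotes its quotient skew field.

A $K$-linear map $\theta:\F\to K$ is a \emph{closed form} if
\[
 \theta([\eta,\zeta])=\eta(\theta(\zeta))-\zeta(\theta(\eta))
 \quad\text{for all }\eta,\zeta\in\F .
\]
The closed forms make up a group $Z^1(\F)$. It contains the group
$d\log K^\times$ of forms $\eta\mapsto\eta(b)/b$. The easy half of the
classification is the following.

\begin{prop}\label{easy}
Let $\varphi:L\to K$ be a birational equivalence from $\G$ to $\F$, and let
$\theta\in Z^1(\F)$. There is an isomorphism $D(\G)\to D(\F)$ that extends
$\varphi$ and sends $\eta\in\G$ to $\varphi_*\eta+\theta(\varphi_*\eta)$, where
$\varphi_*\eta=\varphi\eta\varphi^{-1}$.
\end{prop}

\begin{proof}
Conjugation by $\varphi$ maps $R(\G)$ onto $R(\F)$. The substitution
$t_i\mapsto t_i+\theta(\partial_i)$ preserves the relations above because
$\theta$ is closed, and $-\theta$ gives its inverse.
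\end{proof}

We call these isomorphisms \emph{standard}.

Write $D=D(\F)$ and order $\Z^r$ lexicographically. If the leading term of a
nonzero $f\in R(\F)$ is $bt^\alpha$, put $\deg f=\alpha$ and $\lc f=b$. These maps
extend to group homomorphisms $\deg:D^\times\to\Z^r$ and
$\lc:D^\times\to K^\times$. In particular, both are invariant under conjugation.
Passing to a common denominator gives two rules. If nonzero elements have sum
zero, then the leading coefficients of those of largest degree have sum zero. If
$f\ne g$ have the same degree and leading coefficient, then $\deg(f-g)<\deg f$.

\begin{lem}\label{intertwine}
Let $N$ be a subfield of $D$, and let $V\subseteq D$ be a nonzero
finite-dimensional right $K$-subspace with $NV\subseteq V$. Then
$u^{-1}Nu\subseteq K$ for some $u\ne0$. The same holds with left and right
exchanged.
\end{lem}

\begin{proof}
Elements of distinct degrees are linearly independent over $K$, so the set
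$\deg(V\setminus\{0\})$ is finite. It is invariant under translation by
$\deg N^\times$, which is therefore zero. Choose $u\in V$ of least degree. For
$n\in N^\times$, the elements $nu$ and $u\lc(n)$ of $V$ have the same degree and
leading coefficient. By the choice of $u$ they are equal.
\end{proof}

\begin{lem}\label{central}
For $0\le a\le r$, the centralizer of $x_{a+1},\dots,x_r$ in $D$ is the skew
subfield $D_a$ generated by $K$ and $t_1,\dots,t_a$.
\end{lem}

\begin{proof}
The element $x_n$ commutes with $D_{n-1}$. Embed $D_n$ in the ring of Laurent
series in $t_n^{-1}$ over $D_{n-1}$. There
$[\sum_i c_it_n^i,x_n]=\sum_i ic_it_n^{i-1}$, so the centralizer of $x_n$ in $D_n$
is $D_{n-1}$. Apply this for $n=r,r-1,\dots,a+1$.
\end{proof}

We also need the decomposition of a foliation into an algebraic and a
transcendental part. It is well known to geometers; see \cite{LPT}. We give a
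field-theoretic version of the usual chain argument, since we need the precise
form below. If $E$ is an extension of $K$, a derivation of $E$ is \emph{tangent
to $\F$} if its restriction to $K$ is an $E$-linear combination of members of
$\F$.

\begin{prop}\label{parts}
There is a unique subfield $K_0$, algebraically closed in $K$, with the
following properties.
\begin{enumerate}
\item $\Der(K/K_0)\subseteq\F$.
\item If $E\supseteq K$ is a function field, and $N\subseteq E$ is a subfield such
that every member of $\Der(E/N)$ is tangent to $\F$, then every element of $K_0$
is algebraic over $N$.
\end{enumerate}
Moreover, there is a foliation $\F_0$ on $K_0$ such that $\F$ consists of all
derivations of $K$ that are tangent to $\F_0$.
\end{prop}

\begin{proof}
Uniqueness follows by applying (2) with $E=K$. For existence, let $\U$ be an
algebraically closed field of infinite transcendence degree over $K$, and put
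$\Omega=\Omega_{\U/k}$. Let $W\subseteq\Omega$ be the $\U$-span of the forms in
$\Omega_{K/k}$ that vanish on $\F$. Since $\F$ is closed under brackets,
$dW\subseteq W\wedge\Omega$. Call a subfield $N\subseteq\U$ of finite
transcendence degree \emph{admissible} if $W\subseteq\U\,dN$. After embedding $E$
in $\U$ over $K$, the hypothesis of (2) says that $N$ is admissible. Likewise,
(1) says that $K_0$ is admissible.

Let $N$ be admissible and algebraically closed. For a suitably ordered
transcendence basis $y_1,\dots,y_m$ of $N$, the space $W$ has an echelon basis
\begin{equation}\label{echelon}
 \omega_i=dy_i+\sum_{l>q}c_{il}\,dy_l,\qquad 1\le i\le q .
\end{equation}
Any $\delta\in\Der(\U/N)$ annihilates $W$. So the contraction of $d\omega_i$ with
$\delta$, which is $\sum_{l>q}\delta(c_{il})\,dy_l$, lies in $W$ and must be zero.
Hence $c_{il}\in N$. It follows that $\Aut(\U/N)$ preserves $W$ and permutes the
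admissible fields.

Now let $m$ be the least transcendence degree of an admissible field, and let
$\mathcal M$ be the set of algebraically closed admissible fields of that
transcendence degree. \emph{We claim that $\mathcal M$ has only one member.}
Write $\td(A/B)$ for the transcendence degree of $AB$ over $B$. Choose
$N,N'\in\mathcal M$ with $n=\td(N/N')$ as large as possible. Choose
$g\in\Aut(\U/N')$ so that $N''=gN$ is algebraically free from $N$ over $N'$. Then
$N''\in\mathcal M$, and
\[
 n=\td(N''/N')=\td(N''/NN')\le\td(N''/N)\le n .
\]
So a transcendence basis of $N''$ has the same $n$-dimensional locus over $N$,
over $N'$ and over $\overline{NN'}$. The smallest field of definition of this
locus lies in $N_0=N\cap N'$, whence $\td(N''/N_0)=n$. Applying $g^{-1}$, we find
that $N_0$ has transcendence degree $m-n$. The space $\U\,dN+\U\,dN'$ has dimension
$m+n$, so a dimension count gives $\U\,dN\cap\U\,dN'=\U\,dN_0$. Thus $N_0$ is
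admissible, and $n=0$. This proves the claim.

Write $\mathcal M=\{N_*\}$. For any admissible $N$, the group
$\Aut(\U/\overline N)$ preserves $N_*$. An element outside $\overline N$ has
infinitely many algebraically independent images under this group, so
$N_*\subseteq\overline N$. In particular $N_*\subseteq\overline K$. The group
$\Aut(\U/K)$ also preserves $W$, and hence $N_*$. So the minimal polynomials over
$K$ of elements of $N_*$ have coefficients in $K_0:=N_*\cap K$. Therefore
$N_*=\overline{K_0}$, which gives (1) and (2).

Finally, take the $y_i$ in \eqref{echelon} to be a transcendence basis of $K_0$.
The $c_{il}$ lie in $N_*$. They also lie in $K$, because $W$ is defined over $K$
and its echelon basis is unique. So $\omega_i\in\Omega_{K_0/k}$. Let $\F_0$ be the
annihilator of these forms in $\Der K_0$. Then $\F$ has the stated description.
The members of $\F_0$ extend to members of $\F$, so $\F_0$ is closed under
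brackets.
\end{proof}

The foliation $\F_0$ is the \emph{purely transcendental part} of $\F$, and the
transcendence degree $a$ of $K/K_0$ is the \emph{algebraic rank}. We say that $\F$
is \emph{purely transcendental} if $a=0$. We write $D(K/K_0)$ for the skew field
of the foliation $\Der(K/K_0)$.

A transcendence basis $x_1,\dots,x_a$ of $K/K_0$, followed by coordinates
$x_{a+1},\dots,x_r$ for $\F_0$, is a system of coordinates for $\F$. We call such
coordinates \emph{adapted}. For them, $\partial_1,\dots,\partial_a$ is a basis of
$\Der(K/K_0)$, and the remaining $\partial_i$ restrict to a basis of $\F_0$.

\section{The main result}

Fix a foliation $\F$ on $K$, and write $R=R(\F)$ and $D=D(\F)$. We start with a
form of Resco's argument \cite{Res} that applies to submodules of $D$.

\begin{lem}\label{koszul}
Let $n_1,\dots,n_j$ be commuting elements of $D$. Let $S=R[y_1,\dots,y_j]$, with
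central variables $y_i$. Make $D$ a left $S$-module by letting $y_i$ act as right
multiplication by $n_i$. If $M\subseteq D$ is a nonzero submodule, then every
$S$-module $M'$ containing $M$ has flat dimension at least $j$.
\end{lem}

\begin{proof}
Let $V$ be $D$ as a right $S$-module, with $y_i$ acting as left multiplication by
$n_i$. The right $S$-module $D[y]=D\otimes_RS$ is flat. Left multiplications by
the elements $y_i-n_i$ are commuting endomorphisms of it, and their Koszul
complex is a resolution of $V$ of length $j$. Hence $\Tor^S_{j+1}(V,-)=0$, and
$\Tor^S_j(V,M)$ embeds in $\Tor^S_j(V,M')$.

The group $\Tor^S_j(V,M)$ is the common kernel of these endomorphisms on
$D[y]\otimes_SM=D\otimes_RM$. Since $M$ is a nonzero $R$-submodule of $D$,
multiplication identifies $D\otimes_RM$ with $D$. The endomorphisms become
$f\mapsto fn_i-n_if$, and their common kernel contains $1$.
\end{proof}

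The next theorem shows that a subfield of largest possible size cannot be in
general position with respect to $K_0$. A product such as $K_0uN$ denotes the
span of the corresponding products of elements.

\begin{thm}\label{subfields}
Let $N$ be a finitely generated subfield of $D$. Then $\dim N\le\dim K$. If
equality holds, there is a nonzero $u\in D$ such that $K_0uN$ is
finite-dimensional as a right $N$-space. If in addition $K_0=K$, then this space
is also finite-dimensional as a left $K$-space.
\end{thm}

\begin{proof}
The commutative noetherian ring $T=K\otimes_kN$ acts on $D$ by
$(b\otimes n)f=bfn$. Extend $\partial_i$ to $T$ so that it kills $N$. As operators
on $D$, we have
\begin{equation}\label{comm}
 [t_i,p]=\partial_i(p)\qquad(p\in T).
\end{equation}
Choose $u\ne0$ whose annihilator $P\subset T$ is maximal among annihilators of
nonzero elements. Then $P$ is prime. The quotient field $E$ of $T/P$ is generated
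by copies of $K$ and $N$. Choose $n_1,\dots,n_j\in N$ that form a transcendence
basis of $E/K$, and define $S$ as in Lemma~\ref{koszul}.

Put $M_h=\{f\in D:P^{h+1}f=0\}$ for $h\ge-1$, and $M=\bigcup_hM_h$. By
\eqref{comm}, $t_iM_h\subseteq M_{h+1}$, so $M$ is a nonzero $S$-submodule of $D$.
Every nonzero element of $M$ has a nonzero $T$-multiple killed by $P$. By the
maximality of $P$, the elements of $T\setminus P$ therefore act injectively on
$M$.

Map $K[y]$ to $T$ by $y_i\mapsto1\otimes n_i$. The set
$\Sigma=K[y]\setminus\{0\}$ then misses $P$. It is also an Ore set in $S$. We use
primes for localization at $\Sigma$, and put $K'=K(y)$. Thus $M\subseteq M'$, and
$M'$ is a module over $S'=K'[t_1,\dots,t_r]$. The domain $T'/P'$ is algebraic over
the field $K'$, so it equals $E$. Relation \eqref{comm} holds on $M'$ for all
$p\in T'$.

Each $\partial_i$ induces an $E$-linear functional
\[
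 \lambda_i:P'/P'^2\longrightarrow E,\qquad \lambda_i(p)=\partial_i(p)\bmod P'.
\]
Renumber so that $\lambda_1,\dots,\lambda_c$ is a basis of their span. Choose
$p_1,\dots,p_c\in P'$ with $\lambda_i(p_l)=\delta_{il}$ for $i,l\le c$.

\emph{We claim that $M'$ is free over $K'[t_1,\dots,t_c]$.} Consider the graded
$E$-space $Q=\bigoplus_{h\ge0}M'_h/M'_{h-1}$. By \eqref{comm}, each $t_i$ induces
an $E$-linear operator of degree $1$ on $Q$. Each $p_l$ induces one of degree
$-1$. For $i,l\le c$ these operators satisfy
\[
 [t_i,t_l]=[p_i,p_l]=0,\qquad [t_i,p_l]=\delta_{il}.
\]
So $Q$ is a module over the $c$-th Weyl algebra over $E$, on which the $p_l$ are
locally nilpotent. Kashiwara's lemma \cite[\S1.6]{HTT} says that such a module
equals $E[t_1,\dots,t_c]\otimes_EQ^0$, where $Q^0=\bigcap_l\ker p_l$. Take a
homogeneous $K'$-basis of $Q^0$ and lift it to elements $m_\nu\in M'$. The elements
$t_1^{\alpha_1}\cdots t_c^{\alpha_c}m_\nu$ induce a $K'$-basis of $Q$, and so they
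form a $K'$-basis of $M'$. This proves the claim.

If $B=A[t;\delta]$ is an Ore extension, then every $B$-module $Y$ fits into an
exact sequence
\[
 0\longrightarrow B\otimes_AY\longrightarrow B\otimes_AY\longrightarrow Y
 \longrightarrow0 .
\]
So its projective dimension over $B$ exceeds that over $A$ by at most one
\cite[\S7.5]{MR}. By the claim, $M'$ has projective dimension at most $r-c$ over
$S'$. Since $S'$ is flat over $S$, Lemma~\ref{koszul} gives $j\le r-c$.

Now suppose that $\sum_{i=1}^re_i\lambda_i=0$ with $e_i\in E$. The derivation
$\sum e_i\partial_i:T\to E$ kills $P$ and $N$. It therefore defines a member of
$\Der(E/N)$ that is tangent to $\F$ and sends $x_i$ to $e_i$. The derivations
obtained in this way form an $E$-space of dimension $r-c$. Hence
\[
 j\le r-c\le\dim_E\Der(E/N)=j+\dim K-\dim N .
\]
This shows that $\dim N\le\dim K$.

If equality holds, then every member of $\Der(E/N)$ is tangent to $\F$. By
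Proposition~\ref{parts}, $K_0$ is algebraic over $N$ inside $E$. As $K_0$ is
finitely generated, the image of $K_0\otimes N$ in $E$ is finite-dimensional over
$N$. This image is isomorphic to $K_0uN$. If $K_0=K$, then $E$ is finite over $N$.
So $\dim E=\dim K$, and $E$ is finite over $K$ as well.
\end{proof}

We can now say what an isomorphism does for two arbitrary foliations.

\begin{thm}\label{general}
Let $\F$ and $\G$ be foliations on $K$ and $L$, and let $\Phi:D(\G)\to D(\F)$ be
an isomorphism. Then $\dim K=\dim L$, and $\F$ and $\G$ have the same rank and the
same algebraic rank. After composition with an inner automorphism, $\Phi$
restricts to a birational equivalence $L_0\to K_0$ from $\G_0$ to $\F_0$, and it
maps $D(L/L_0)$ onto $D(K/K_0)$.
\end{thm}

\begin{proof}
Identify both skew fields with $D$ by means of $\Phi$. Theorem~\ref{subfields},
applied in both directions, gives $\dim K=\dim L$. It also gives a nonzero
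finite-dimensional right $L$-space $K_0uL$. By Lemma~\ref{intertwine} for $\G$, a
conjugate of $K_0$ lies in $L$. Changing $\Phi$ by an inner automorphism, we may
assume that $K_0\subseteq L$.

\emph{We claim that $K_0\subseteq L_0$.} Choose adapted coordinates for $\G$, and
let $s_1,\dots,s_b\in R(\G)$ be the resulting basis of $\Der(L/L_0)$. These
elements commute with each other and with $L_0$, and they are algebraically
independent over $L_0$. So $N=L_0(s_1,\dots,s_b)$ is a subfield of $D$ with
$\dim N=\dim K$. Take degrees and leading coefficients with respect to $\G$, and
note that $\lc N^\times\subseteq L_0$.

By Theorem~\ref{subfields}, there is $v\ne0$ such that $K_0vN$ is
finite-dimensional over $N$. For $f\in K_0^\times$, this gives a relation
$\sum_if^ivn_i=0$ with $n_i\in N$ not all zero. The terms of largest degree yield
\[
 \sum_{i\in I}f^i\lc(v)\lc(n_i)=0
\]
for a nonempty set $I$. So $f$ is algebraic over $L_0$, and hence $f\in L_0$. This
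proves the claim.

By symmetry, there is $w\ne0$ with $wL_0w^{-1}\subseteq K_0\subseteq L$. For
$l\in L_0^\times$, the element $wlw^{-1}$ of $L$ equals its leading coefficient,
which is $l$. Therefore $L_0=K_0$.

It remains to recover $D(K/K_0)$ and $\F_0$ from the inclusion $K_0\subseteq D$.
Use adapted coordinates for $\F$. By Lemma~\ref{central}, the centralizer of $K_0$
is $D_a=D(K/K_0)$. Suppose that $s\in D$ satisfies $[s,K_0]\subseteq K_0$. Then
\[
 s-\sum_{i>a}[s,x_i]\,t_i
\]
commutes with $x_{a+1},\dots,x_r$. It therefore lies in $D_a$ and commutes with
$K_0$. So $\ad s$ restricts to a member of $\F_0$, and every member of $\F_0$
arises in this way. The same descriptions hold for $\G$. Thus
$D(K/K_0)=D(L/L_0)$ and $\F_0=\G_0$. The statements about ranks follow.
\end{proof}

For purely transcendental foliations, this describes all isomorphisms. Let
$\operatorname{Bir}(\F)$ be the group of birational equivalences from $\F$ to
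itself.

\begin{thm}\label{pure}
Let $\F$ be purely transcendental.
\begin{enumerate}
\item Every subfield of $D(\F)$ of transcendence degree $\dim K$ is conjugate to a
subfield of $K$.
\item For any foliation $\G$, the skew fields $D(\G)$ and $D(\F)$ are isomorphic if
and only if $\G$ and $\F$ are birationally equivalent. Every isomorphism is a
standard one followed by an inner automorphism.
\item The group of outer $k$-automorphisms of $D(\F)$ is
\[
 \bigl(Z^1(\F)/d\log K^\times\bigr)\rtimes\operatorname{Bir}(\F).
\]
\end{enumerate}
\end{thm}

\begin{proof}
(1) The given subfield contains a finitely generated subfield $N$ with
$\dim N=\dim K$. By Theorem~\ref{subfields} and Lemma~\ref{intertwine}, we may
conjugate so that $N\subseteq K$. Then $N$ contains coordinates for $\F$, and its
centralizer is $K$ by Lemma~\ref{central}.

(2) One direction is Proposition~\ref{easy}. Conversely, by
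Theorem~\ref{general} we may assume that the isomorphism $\Phi$ restricts to a
birational equivalence $\varphi:L\to K$. For $\eta\in\G$, the element
$\Phi(\eta)-\varphi_*\eta$ commutes with $K$, so it lies in $K$. Call it
$\theta(\varphi_*\eta)$. The map $\theta$ is $K$-linear, and it is closed because
$\Phi$ preserves commutators.

(3) The standard automorphisms form the group
$Z^1(\F)\rtimes\operatorname{Bir}(\F)$. If conjugation by $u$ preserves $K$, then
it fixes $K$ pointwise, since it preserves leading coefficients. Hence
$u\in K^\times$, and $u^{-1}\eta u=\eta+\eta(u)/u$ for $\eta\in\F$. Now apply (2).
\end{proof}

Property (1) characterizes purely transcendental foliations. If $a>0$, then in
adapted coordinates the field $K_0(t_1,\dots,t_a)$ has transcendence degree
$\dim K$. It contains elements of nonzero degree, so it is not conjugate into $K$.

\section{Symbols and rational curves in the leaves}

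When the algebraic rank is positive, Theorem~\ref{general} does not recover the
extension $K/K_0$. We now show that only rational curves can prevent this.

\begin{defn}
The foliation $\F$ is \emph{uniruled} if $K$ embeds in a rational function field
$B(\tau)$ over a function field $B$, so that $d/d\tau$ is tangent to $\F$ and does
not vanish on $K$.
\end{defn}

For $K=k(X)$, this says that $X$ is swept out by a family of rational curves
tangent to $\F$. In particular, no foliation on a non-uniruled variety is
uniruled.

Filter $R$ by the order of differential operators. The associated graded ring is
$K[\xi_1,\dots,\xi_r]$. Let $F=K(\xi_1,\dots,\xi_r)$. Order and principal symbol
extend to homomorphisms $\ord:D^\times\to\Z$ and $\sigma:D^\times\to F^\times$, and
$-\ord$ is a valuation. For $\ord f\le n$, put $\sigma_n(f)=\sigma(f)$ if
$\ord f=n$, and $\sigma_n(f)=0$ otherwise. The maps $\sigma_n$ are additive.

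If $\ord f\le m$ and $\ord g\le n$, then $\ord[f,g]\le m+n-1$ and
\begin{equation}\label{poisson}
 \sigma_{m+n-1}([f,g])=\{\sigma_m(f),\sigma_n(g)\},
\end{equation}
where
\[
 \{\phi,\psi\}=\sum_i\Bigl(\frac{\partial\phi}{\partial\xi_i}\,\partial_i\psi
 -\frac{\partial\psi}{\partial\xi_i}\,\partial_i\phi\Bigr).
\]
This is the usual formula on $R$. It extends to $D$ by the Leibniz rule and the
identity $[f^{-1},g]=-f^{-1}[f,g]f^{-1}$. Note that if $\{\phi,K\}=0$, then every
$\partial\phi/\partial\xi_i=\{\phi,x_i\}$ vanishes, so $\phi\in K$.

In the next two lemmas, $\G$ is a foliation on $L$, and $D(\G)$ is identified with
$D$ by an isomorphism. Orders and symbols are taken with respect to $\F$.

\begin{lem}\label{ruled}
If $\sigma(z)\notin K$ for some $z\in L^\times$, then $\F$ is uniruled.
\end{lem}

\begin{proof}
The derivation $H=\{\sigma(z),\cdot\}$ of $F$ is tangent to $\F$ and does not vanish
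on $K$. Let $A$ be the subring of all elements of $F$ killed by some power of $H$.

Let $f$ be a nonzero element of $R(\G)$, and put $n=\ord f$ and $m=\ord z$. By
\eqref{poisson} and induction,
\[
 H^i(\sigma(f))=\sigma_{n+i(m-1)}\bigl((\ad z)^if\bigr).
\]
The derivation $\ad z$ is locally nilpotent on $R(\G)$, so $\sigma(f)\in A$. Every
element of $D$ is a fraction of elements of $R(\G)$, and the symbols generate
$F$. Hence $F$ is the quotient field of $A$.

In particular $H$ does not vanish on $A$, so there is $\phi\in A$ with $H\phi\ne0$
and $H^2\phi=0$. Put $\tau=\phi/H\phi$ and $B=\ker H$. Then $H\tau=1$. So $\tau$ is
transcendental over $B$, and $A=B[\tau]$ by Taylor's formula. Thus $F=B(\tau)$ and
$H=d/d\tau$.
\end{proof}

\begin{lem}\label{symbol}
If $\sigma(L^\times)\subseteq K$, then $\varphi=\sigma_0|_L$ is a birational
equivalence from $\G$ to $\F$.
\end{lem}

\begin{proof}
Every nonzero element of $L$ has order zero, so $\varphi:L\to K$ is a field
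embedding. By Theorem~\ref{general}, $K$ is finite over $\varphi(L)$.

Let $\eta\in\G$ be nonzero, and put $n=\ord\eta$. Some $[\eta,l]=\eta(l)$ with
$l\in L$ is nonzero and so has order zero. Hence $n\ge1$. Let $\tilde\eta:K\to F$ be
the derivation $\{\sigma(\eta),\cdot\}$. By \eqref{poisson},
\[
 \tilde\eta(\varphi(l))=\sigma_{n-1}(\eta(l))\qquad(l\in L).
\]
If $n>1$, then $\tilde\eta$ vanishes on $\varphi(L)$, and hence on $K$. This gives
$\sigma(\eta)\in K$, contrary to $n>1$.

So $n=1$ and $\tilde\eta\varphi=\varphi\eta$. As $K$ is algebraic over
$\varphi(L)$, it follows that $\tilde\eta(K)\subseteq K$. Therefore
$\partial\sigma(\eta)/\partial\xi_i=\tilde\eta(x_i)\in K$. By Euler's identity,
\[
 \sigma(\eta)=\sum_i\tilde\eta(x_i)\,\xi_i,\qquad
 \tilde\eta=\sum_i\tilde\eta(x_i)\,\partial_i\in\F .
\]

Let $s_1,\dots,s_r$ be the basis of $\G$ dual to coordinates $z_1,\dots,z_r$. Since
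$\tilde s_i(\varphi(z_l))=\delta_{il}$, the $\tilde s_i$ form a basis of $\F$. So the
linear forms $\sigma(s_i)$ are algebraically independent over $K$. Consequently
the symbol of a nonzero element $\sum l_\alpha s^\alpha$ of $R(\G)$ is the
homogeneous part of top degree of $\sum\varphi(l_\alpha)\sigma(s)^\alpha$. These
symbols generate $F$, so
\[
 F=\varphi(L)\bigl(\sigma(s_1),\dots,\sigma(s_r)\bigr).
\]
Algebraic independence over $K$ now forces $\varphi(L)=K$. Finally,
$\varphi_*s_i=\tilde s_i$, so $\varphi$ carries $\G$ onto $\F$.
\end{proof}

\begin{thm}\label{birational}
Let $\F$ and $\G$ be foliations. Assume that $\F$ is not uniruled, or that its
algebraic rank is at most one. Then $D(\F)$ and $D(\G)$ are isomorphic if and only
if $\F$ and $\G$ are birationally equivalent.
\end{thm}

\begin{proof}
Sufficiency is Proposition~\ref{easy}. Suppose that the skew fields are
isomorphic. If $\F$ is not uniruled, apply Lemmas \ref{ruled} and \ref{symbol}. If
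its algebraic rank is zero, apply Theorem~\ref{pure}.

Assume that the algebraic rank is one. By Theorem~\ref{general}, we may suppose
that $K_0=L_0$, that $\F_0=\G_0$, and that $D(K/K_0)=D(L/K_0)$. It is enough to find
a $K_0$-isomorphism $L\to K$, since $\F$ and $\G$ both consist of the derivations
tangent to $\F_0$. We therefore work over the base field $K_0$, with the rank one
foliations $\Der(K/K_0)$ and $\Der(L/K_0)$.

If Lemma~\ref{symbol} applies in either direction, we are done. Otherwise both
foliations are uniruled, by Lemma~\ref{ruled}. Then $L\subseteq B(\tau)$ and
$L\not\subseteq B$ for some extension $B$ of $K_0$. The field $LB$ is a constant
field extension of $L/K_0$, and it is rational over $B$ by L\"uroth's theorem. So
$L/K_0$ has genus zero.

In rank one, the symbols of order zero lie in $K$. Since Lemma~\ref{symbol} does
not apply, $-\ord$ is a nontrivial valuation on $L$, and it is trivial on $K_0$. Its
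residue field is finite over $K_0$, and $\sigma_0$ embeds it in $K$. Hence the
residue field is $K_0$. Thus $L/K_0$ has genus zero and a rational place, so it is
a rational function field. By symmetry the same is true of $K/K_0$.
\end{proof}

Taking $\F=\Der k(X)$, we see in particular that a non-uniruled variety $X$ is
determined up to birational equivalence by its skew field of differential
operators.

\begin{rem}
For a foliation that is not uniruled, the proof shows more. The order and the
principal symbol are intrinsic to $D(\F)$, and every automorphism of $D(\F)$
induces an element of $\operatorname{Bir}(\F)$. We do not know whether every
automorphism is then standard up to an inner one, as it is in
Theorem~\ref{pure}. The Fourier transform shows that this fails for the tangent
foliation of the projective line.
\end{rem}

\end{document}
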